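\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
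\newcommand{\new}{{\rm new}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\nr}{nr}

\begin{document}

\title[Tate--Shafarevich groups in anticyclotomic towers]
{On the Tate--Shafarevich groups of elliptic curves in anticyclotomic towers at arbitrary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the corank, over the Iwasawa algebra, of the $p$-primary Tate--Shafarevich group of a non-CM elliptic curve $E/\Q$ over the anticyclotomic $\Z_p$-extension of an imaginary quadratic field. It is $2$ if $E$ is potentially supersingular at $p$ and the generic root number is $+1$, and it is $0$ in all other cases. Nothing is assumed about $p$, its splitting, the conductor of $E$, or the representation $E[p]$. The same result holds for modular elliptic curves over totally real fields, at primes of local degree one. The proof rests on a strict inequality between the growth of the Mordell--Weil rank and the corank of the Kummer image, valid in any $\Z_p$-extension that is ramified at a potentially supersingular prime.
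\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $F$ be a totally real field, let $K/F$ be a totally imaginary quadratic extension, and let $E/F$ be a modular elliptic curve without complex multiplication over $\overline F$. Let $\pp$ be a prime of $F$ with $F_\pp=\Q_p$; for $F=\Q$ this is an arbitrary prime. The union of the ring class fields of $K$ of $\pp$-power conductor contains a unique $\Z_p$-extension $K_\infty/K$. We write $K_n$ for its layers, and put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]$. There is an exact sequence of cofinitely generated $\Lambda$-modules
\begin{equation}\label{eq:descent}
0\longrightarrow E(K_\infty)\otimes\Q_p/\Z_p\longrightarrow\Sel_{p^\infty}(E/K_\infty)\longrightarrow\Sha(E/K_\infty)[p^\infty]\longrightarrow0.
\end{equation}

\begin{prob}\label{prob}
Determine the $\Lambda$-coranks of the terms of \eqref{eq:descent}. In particular, decide when $\Sha(E/K_\infty)[p^\infty]$ is $\Lambda$-cotorsion.
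\end{prob}

The answer involves the sign
\[
\epsilon:=\prod_{w\nmid\pp}\epsilon(E/K_w),
\]
the product of the local root numbers at all places of $K$ not above $\pp$, the infinite ones included. This is the generic root number of the twists of $E/K$ by characters of $\Gamma$. We speak of the \emph{indefinite} case if $\epsilon=-1$ and of the \emph{definite} case if $\epsilon=+1$. For example, $\epsilon=-1$ if $F=\Q$ and every bad prime other than $p$ splits in $K$.

At a good ordinary prime, Mazur's control theorem \cite{Maz} reduces Problem~\ref{prob} to the finite layers. There it was solved, under the usual hypotheses of the Euler system method, by the work of Bertolini \cite{Ber}, Howard \cite{How} and Bertolini--Darmon \cite{BD}, together with the nonvanishing theorems of Cornut and Vatsal \cite{Co1,Vat,CV2}. At a supersingular prime the control theorem fails, and finiteness of $\Sha(E/K_n)$ for all $n$ does not imply that the limit is cotorsion. In the indefinite case the rank of $E(K_n)$ grows like $p^n$, whereas the Selmer group has corank $2$. \c{C}iperiani \cite{Cip} proved that $\Sha(E/K_\infty)[p^\infty]$ is nevertheless cotorsion when $F=\Q$, the Heegner hypothesis holds, and $p$ is a prime of good supersingular reduction which splits in $K$. Our first result solves Problem~\ref{prob} in general.

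\begin{ThmA}
The $\Lambda$-coranks of the terms of \eqref{eq:descent} are as follows:
\[
\begin{array}{l|c|c|c|c}
\textrm{reduction of $E$ at $\pp$}&\epsilon&E(K_\infty)\otimes\Q_p/\Z_p&\Sel_{p^\infty}&\Sha[p^\infty]\\ \hline
\textrm{not potentially supersingular}&-1&1&1&0\\
\textrm{not potentially supersingular}&+1&0&0&0\\
\textrm{potentially supersingular}&-1&2&2&0\\
\textrm{potentially supersingular}&+1&0&2&2
\end{array}
\]
In particular, $\Sha(E/K_\infty)[p^\infty]$ is $\Lambda$-cotorsion whenever $\epsilon=-1$. In that case the traces of CM points already span a submodule of $\Sel_{p^\infty}(E/K_\infty)$ with cotorsion quotient.
\end{ThmA}

\begin{rem}
\begin{enumerate}
\item The main content of Theorem~A is its third line. It covers additive reduction at $\pp$, primes $\pp$ which are inert or ramified in $K$, the primes $2$ and $3$, and reducible $E[p]$. The other three lines follow by standard arguments once the generic rank in the tower is known.
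\item The earlier work in the supersingular case \cite{CW,Cip,LV} uses the relation $a_p=0$ to separate the Heegner points of even and odd level. The two families are then distinguished by means of the plus/minus local subgroups of \cite{Kob,IP}. We use no norm relation between CM points and no decomposition of the local points.
\item For CM curves at inert primes, which we do not treat, see \cite{BKO}. We also prove nothing when $[F_\pp:\Q_p]>1$, where the tower has higher rank.
\end{enumerate}
\end{rem}

The third line comes from a statement in which modularity plays no role. Let $A$ be an abelian variety over a number field $k$, let $k_\infty/k$ be any $\Z_p$-extension, with layers $k_n$, and let $\cP\subset A(k_\infty)$ be a Galois stable subgroup. Put
\[
\cP_n:=\cP\cap A(k_n),\qquad e_n(\cP):=\frac{\rank\cP_n-\rank\cP_{n-1}}{p^n-p^{n-1}}.
\]
Let $m(\cP)$ be the corank, over $\Z_p[[\Gal(k_\infty/k)]]$, of the image of $\cP\otimes\Q_p/\Z_p$ in $A(k_\infty)\otimes\Q_p/\Z_p$.

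\begin{ThmB}
We have $e_n(\cP)\leqslant m(\cP)$ for all large $n$. Suppose moreover that:
\begin{itemize}
\item[(i)] $m(\cP)>0$;
\item[(ii)] at some prime $v$ of $k$ which ramifies in $k_\infty$, the variety $A$ has potentially good reduction of $p$-rank zero.
\end{itemize}
Then $e_n(\cP)<m(\cP)$ for infinitely many $n$.
\end{ThmB}

Thus, under (ii), a Mordell--Weil group whose rank increases at every large layer has a Kummer image of corank at least $2$.

\subsection{Outline of the proofs}

A discrete Iwasawa module of corank $m$ gives rise to $m$ independent norm-compatible families in the Tate modules of its invariants. If $e_n(\cP)=m(\cP)$ for all large $n$, the families attached to the Kummer image of $\cP$ consist of points, once they have been multiplied by a fixed nonzero element of the Iwasawa algebra. They are then universal norms at $v$. Universal norms vanish at a prime of $p$-rank zero, by results going back to Hazewinkel \cite{Haz} and Schneider \cite{Sch}, which we use in the form given by Coates--Greenberg \cite{CG}. Since a point of infinite order remains of infinite order in a completion, this is a contradiction, and Theorem~B follows.

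For Theorem~A we need to know that the new part of the Selmer group of each large layer has dimension $(1-\epsilon)/2$ and is spanned by points. By theorems of Nekov\'a\v{r} \cite{Ne1,Ne2}, this follows from the nonvanishing of CM points or of toric periods. That nonvanishing is essentially due to Cornut--Vatsal \cite{CV2} (see also \cite{AN}). We include a proof because we allow the conductor of $E$, the discriminant of $K/F$ and $\pp$ to have arbitrary common factors. It follows Cornut's use of the Andr\'e--Oort conjecture \cite{Co2} in the indefinite case, and \cite{CV1,CV2} in the definite case. Global duality then gives the corank of the Selmer group, and Theorem~B shows that the points exhaust it when $\epsilon=-1$.

\subsection{Applications to the structure of $\Sha$ and to capitulation}

Let $X$ be the Pontryagin dual of $\Sel_{p^\infty}(E/K_\infty)$, and let $X_{\rm tors}$ be its $\Lambda$-torsion submodule. Theorem~A gives this submodule an arithmetic meaning.

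\begin{ThmC}
If $\epsilon=-1$, there is an exact sequence
\[
0\longrightarrow\Sha(E/K_\infty)[p^\infty]^\vee\longrightarrow X_{\rm tors}\longrightarrow Z\longrightarrow0,
\]
where $Z$ is free of finite rank over $\Z_p$ and $\Gamma$ acts on $Z$ through a finite quotient.
\end{ThmC}

The group $H^1(K_\infty/K_n,E(K_\infty))$ classifies the torsors under $E$ over $K_n$ which acquire a point over $K_\infty$. The excess of the corank over the rank growth measures its size.

\begin{ThmD}
If $\epsilon=-1$ and $E$ is potentially supersingular at $\pp$, then
\[
\corank_{\Z_p}H^1(K_\infty/K_n,E(K_\infty))=p^n+O(1),
\]
and this corank is at least $2p^n-\rank E(K_n)$ for every $n\geqslant0$. In the other three cases it is bounded.
\end{ThmD}

\emph{Notation.} For any $\Z_p$-extension, $\Gamma$ and $\Lambda$ denote its Galois group and Iwasawa algebra. We fix a topological generator $\gamma\in\Gamma$ and put
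\[
\Gamma_n=\Gamma^{p^n},\qquad\omega_n=\gamma^{p^n}-1,\qquad\Phi_n=\omega_n/\omega_{n-1},\qquad L_n=(\Lambda/\Phi_n)[1/p]\simeq\Q_p(\mu_{p^n}),
\]
with $\Phi_0=\omega_0$. A $\Q_p[\Gamma/\Gamma_n]$-module $Y$ is the direct sum of the kernels $Y[\Phi_j]$ for $0\leqslant j\leqslant n$. We call the $L_n$-vector space $Y^\new:=Y[\Phi_n]$ its \emph{new part}. For a $p$-primary group $S$ we write $S^\vee$ for the Pontryagin dual, $T_pS=\Hom(\Q_p/\Z_p,S)$, and $V_pS=T_pS\otimes_{\Z_p}\Q_p$.

\section{Preliminaries}\label{sec:prelim}

In this section $A/k$ is an abelian variety over a number field and $k_\infty/k$ is a $\Z_p$-extension. We put $W=A[p^\infty]$, $T=T_pW$ and $V=V_pW$.

\subsection{Norm-compatible families}

For a cofinitely generated $\Lambda$-module $S$, set
\[
S\langle n\rangle:=V_p(S[\Phi_n])=V_p(S^{\Gamma_n})^\new,\qquad U(S):=\varprojlim_nT_p(S^{\Gamma_n}),
\]
where the transition map from level $n$ to level $n-1$ is the norm element $\Phi_n$.

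\begin{lem}\label{lem:families}
For all large $n$:
\begin{enumerate}
\item $\dim_{L_n}S\langle n\rangle=\corank_\Lambda S$;
\item as $z=(z_j)_j$ runs over $U(S)$, the new components of the elements $z_n$ span $S\langle n\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=S^\vee$, with $\Lambda$ acting by transposition. Then
\[
T_p(S^{\Gamma_n})=\Hom_{\Z_p}(N/\omega_nN,\Z_p)\simeq\Hom_\Lambda(N,\Lambda/\omega_n),
\]
where $\varphi$ corresponds to the map $x\mapsto\sum_{g\in\Gamma/\Gamma_n}\varphi(g^{-1}x)g$. The norm maps on the left correspond to the reduction maps on the right. Hence
\[
U(S)=\Hom_\Lambda(N,\Lambda),\qquad S\langle n\rangle=\Hom_\Lambda(N,L_n),
\]
and taking the new component at level $n$ is composition with $\Lambda\to L_n$. For large $n$, the prime $(\Phi_n)$ is not in the support of the torsion submodule of $N$. The localization of $N$ at this prime is then free over the discrete valuation ring $\Lambda_{(\Phi_n)}$, whose residue field is $L_n$. Both assertions follow.
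\end{proof}

\subsection{Global cohomology}

Fix a finite set of places of $k$ containing the infinite places, the places above $p$, and those of bad reduction. All global cohomology groups with coefficients in $T$, $V$ or $W$ refer to the maximal extension unramified outside this set. Thus
\[
H:=H^1(k_\infty,W)
\]
is cofinitely generated over $\Lambda$, and it contains $\Sel_{p^\infty}(A/k_\infty)$.

\begin{lem}\label{lem:descent}
The restriction map $H^1(k_n,W)\to H^{\Gamma_n}$ is surjective with finite kernel, and so identifies $H^1(k_n,V)$ with $V_p(H^{\Gamma_n})$. There is an integer $c\geqslant1$, independent of $n$, such that $c\cdot T_p(H^{\Gamma_n})$ lies in the image of $H^1(k_n,T)$.
\end{lem}

\begin{proof}
Surjectivity holds because $\Gamma_n$ has cohomological dimension one. The kernel is $C/\omega_nC$, where $C=A(k_\infty)[p^\infty]$. Since $C[\omega_n]$ is finite, $\omega_n$ is surjective on the maximal divisible subgroup $C_{\rm div}$. The kernel is therefore a quotient of the finite group $C/C_{\rm div}$, whose order we call $c$. Applying $\Hom(\Q_p/\Z_p,-)$, we find that $T_pH^1(k_n,W)\to T_p(H^{\Gamma_n})$ is injective with cokernel killed by $c$. Finally, $H^1(k_n,T)$ surjects onto $T_pH^1(k_n,W)$ with finite kernel.
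\end{proof}

Under these identifications, the inclusions between the spaces $V_p(H^{\Gamma_n})$ are the restriction maps and the norm maps are the corestriction maps. We write $H^1_f(k_n,V)=V_p\Sel_{p^\infty}(A/k_n)$; this space contains $A(k_n)\otimes\Q_p$.

\subsection{Local points}

Let $l$ be a finite extension of $\Q_p$ over which $A$ is defined, and put $\widehat A(l)=\varprojlim_jA(l)/p^j$. The Kummer map identifies $\widehat A(l)[1/p]$ with a subspace $H^1_f(l,V)\subset H^1(l,V)$ of dimension $[l:\Q_p]\dim A$. The kernel of $A(l)\to\widehat A(l)$ is finite, so
\begin{equation}\label{eq:nonzero}
\textrm{a point of infinite order in $A(l)$ has nonzero image in $H^1(l,V)$.}
\end{equation}

Let $V^+\subset V$ be the smallest subrepresentation of $\Gal(\overline l/l)$ such that inertia acts on $V/V^+$ through a finite quotient, and let $W^+$ be its image in $W$. If $A$ has potentially good reduction of $p$-rank zero, then $V^+=V$. If $A$ is an elliptic curve which is not potentially supersingular, then $V^+$ is a line.

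\begin{thm}[Coates--Greenberg]\label{thm:CG}
Let $l_\infty/l$ be a ramified $\Z_p$-extension. Then the image of $A(l_\infty)\otimes\Q_p/\Z_p$ in $H^1(l_\infty,W)$ equals the image of $H^1(l_\infty,W^+)$.
\end{thm}

\begin{proof}
The extension $l_\infty$ is deeply ramified, so this is \cite[Prop.~4.3]{CG}.
\end{proof}

\begin{cor}\label{cor:norms}
Suppose moreover that $V^+=V$. Then $H^1(l_\infty,A)[p^\infty]=0$. An element of $\widehat A(l)$ which is a norm from $\widehat A(l')$ for every finite layer $l'$ of $l_\infty/l$ is zero.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:CG} and the Kummer sequence. Tate duality identifies $\widehat A(l)$ with the dual of $H^1(l,A)[p^\infty]$, and norm is adjoint to restriction. Every class in the latter group dies in some $l'$, and is thus orthogonal to the norms from $l'$.
\end{proof}

\section{Generic ranks in the anticyclotomic tower}\label{sec:generic}

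We return to the curve $E/F$ and the tower $K_\infty/K$, and put $r=(1-\epsilon)/2$. The aim of this section is the following result.

\begin{thm}\label{thm:generic}
For all large $n$, we have $(E(K_n)\otimes\Q_p)^\new=H^1_f(K_n,V)^\new$, and this space has dimension $r$ over $L_n$. If $r=1$, it is spanned by the new component of the trace of a CM point.
\end{thm}

\subsection{The Galois group of the tower}

Let $\cT=\widehat K^\times/\widehat F^\times$, where the hat denotes finite ad\`eles, and write $\cT=\cT_\pp\times\cT^\pp$. The subgroup $K^\times/F^\times$ is discrete and cocompact in $\cT$. Class field theory identifies $\cG=\cT/K^\times$ with the Galois group over $K$ of the union $K^{\rm rc}$ of all ring class fields.

Let $\cT^\pp_0$ be the maximal compact subgroup of $\cT^\pp$. It contains $K_v^\times/F_v^\times$ for every nonsplit prime $v\neq\pp$, and $\cT^\pp/\cT^\pp_0$ is torsion-free. Let $\Delta_0$ be the image of $\cT^\pp_0$ in $\cG$. A small compact open subgroup of $\cT_\pp$ is isomorphic to $\Z_p$ and embeds in $\cG/\Delta_0$ with finite index. The group $\Gamma$ is the quotient of $\cG/\Delta_0$ by its finite torsion subgroup. In particular, $K_\infty/K$ ramifies exactly at the primes above $\pp$.

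Write $\Delta=\ker(\cG\to\Gamma)$, and choose representatives $\delta_1,\dots,\delta_h\in\cT$ for $\Delta/\Delta_0$.

\begin{lem}\label{lem:irrational}
If $i\neq j$, then $\delta_i\delta_j^{-1}\notin K^\times\cT^\pp$.
\end{lem}

\begin{proof}
Suppose that the class of $\delta_i\delta_j^{-1}$ is represented by $t\in\cT^\pp$. Then $t^h=\alpha t_0$ with $\alpha\in K^\times$ and $t_0\in\cT^\pp_0$. The component at $\pp$ shows that $\alpha\in F_\pp^\times$, so $\alpha\in F^\times$. Hence $t^h\in\cT_0^\pp$, and so $t\in\cT^\pp_0$. This forces $i=j$.
\end{proof}

\subsection{Test vectors}

Let $\Sigma$ be the set of places $v\neq\pp$ of $F$ with $\prod_{w\mid v}\epsilon(E/K_w)=-1$. It contains the real places, it contains no place which splits in $K$, and $\epsilon=(-1)^{|\Sigma|}$. Let $B/F$ be the quaternion algebra ramified at $\Sigma$ in the definite case, and at $\Sigma$ minus one real place in the indefinite case. Fix an embedding $K\subset B$, and put $G=\widehat B^\times/\widehat F^\times$.

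By the theorem of Tunnell and Saito \cite{Tun,Sai}, the automorphic representation of $E$ transfers to $B^\times$, and at every nonsplit prime $v\neq\pp$ the transfer has a nonzero $K_v^\times$-invariant linear form. Let $\pi$ be the $\Q$-form of its finite part described below. It is a smooth representation of $G$, and comes with a linear evaluation map $\ev$.

\begin{itemize}
\item In the definite case, $\pi$ is a space of functions $B^\times\backslash G\to\Q$, with $G$ acting by right translation. We put $\ev(f)=f(1)$.
\item In the indefinite case, let $X_U/F$ be the compactified Shimura curve of level $U\subset G$, whose noncuspidal complex points are $B^\times\backslash((\bC\smallsetminus\R)\times G/U)$. Then $\pi$ is the direct limit of the spaces of morphisms $X_U\to E$, tensored with $\Q$, which send the Hodge class to zero \cite[\S3.2]{YZZ}. Let $z_0\in\bC\smallsetminus\R$ be a fixed point of $K^\times$, and let $x(g)=[z_0,g]$. We put $\ev(f)=f(x(1))\in E(K^{\rm rc})\otimes\Q$, so that $\ev(gf)=f(x(g))$.
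\end{itemize}
In both cases $\ev(tf)$ depends only on the image of $t\in\cT$ in $\cG$. In the indefinite case it is the conjugate of $\ev(f)$ by this image, by Shimura's reciprocity law for a suitable normalization of the Artin map.

Choose $f\in\pi$ nonzero and fixed by $\cT_0^\pp$. Such a vector exists over $\bC$, and hence over $\Q$. Indeed, at a nonsplit prime $v\neq\pp$ the group $K_v^\times/F_v^\times$ is compact, so the invariant form yields an invariant vector. At a split prime a suitable translate of the new vector will do, and at almost all primes one may take the spherical vector.

Let $\theta\in K_\pp$ be an invertible element of trace zero, with $\theta^2=d\in\Q_p^\times$. Identify $B_\pp$ with $M_2(\Q_p)$ in such a way that $\theta=\left(\begin{smallmatrix}0&1\\d&0\end{smallmatrix}\right)$, and put
\[
g_n=\begin{pmatrix}p^n&0\\0&1\end{pmatrix},\qquad u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad t(s)=\exp(s\theta),
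\]
the last for $s\in\Q_p$ small. There is an integer $\kappa$ such that $t(p^j\Z_p)$ has image $\Gamma_{j+\kappa}$ in $\Gamma$ for all large $j$. We have
\begin{equation}\label{eq:limit}
g_n^{-1}t(p^ns)g_n=\exp\left(s\begin{pmatrix}0&1\\dp^{2n}&0\end{pmatrix}\right)\longrightarrow u(s)\qquad(n\to\infty),
\end{equation}
uniformly for $s$ in a compact set.

Since $\pi_\pp$ is irreducible and infinite-dimensional, $f$ is not fixed by all of $u(\Q_p)$. Its stabilizer in this group is therefore $u(p^a\Z_p)$ for some $a\in\Z$, and
\[
f':=u(p^{a-1})f-f\neq0.
\]
By \eqref{eq:limit}, for large $n$ the vector $g_nf$ is fixed by $t(p^{n+a}\Z_p)$, and
\begin{equation}\label{eq:difference}
(t(p^{n+a-1})-1)g_nf=g_nf'.
\end{equation}

\begin{lem}\label{lem:bounded}
Let $\beta_n\in\cT_\pp$ be defined for infinitely many $n$. If the elements $g_n^{-1}\beta_ng_n$ lie in a compact subset of ${\rm PGL}_2(\Q_p)$, then $\beta_n\to1$.
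\end{lem}

\begin{proof}
Write $\beta_n=b_n+c_n\theta$. The upper right entry of $g_n^{-1}\beta_ng_n$ is $p^{-n}c_n$. On a compact subset of ${\rm PGL}_2(\Q_p)$, the entries of a representative are bounded by a constant times $|\det|_p^{1/2}$. Thus $p^n|c_n|_p=O(\max(|b_n|_p,|c_n|_p))$, and $c_n/b_n\to0$.
\end{proof}

\subsection{Nonvanishing}

We shall use the following two theorems. Here $\nr$ denotes the reduced norm.

\begin{thm}[Klingler--Yafaev, Ullmo--Yafaev]\label{thm:AO}
Consider a sequence of CM points of $X_U^h$ which lie in one Hecke orbit, and in a closed subset containing no geometric component of $X_U^h$. Then, along a subsequence, either some coordinate is constant, or two of the coordinates are related by a fixed Hecke correspondence.
\end{thm}

\begin{proof}
The Andr\'e--Oort conjecture for points in one Hecke orbit is proved unconditionally in \cite{KY,UY}. A subsequence therefore lies in a special subvariety of positive codimension. On such a subvariety of a power of a Shimura curve, one of the two stated conditions holds.
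\end{proof}

\begin{thm}[Cornut--Vatsal]\label{thm:CV}
Suppose that $B$ is totally definite, and let $U\subset\widehat B^\times$ be a compact open subgroup. Let $\tilde\delta_1,\dots,\tilde\delta_h\in\widehat K^\times$ have pairwise distinct images in $\cT/K^\times\cT^\pp$. Then, for all large $n$, the set
\[
\{(t\tilde\delta_1g_n,\dots,t\tilde\delta_hg_n):t\in\widehat K^\times\}\subset(B^\times\backslash\widehat B^\times/U)^h
\]
is a union of fibres of the reduced norm map to $(F^\times_+\backslash\widehat F^\times/\nr(U))^h$.
\end{thm}

\begin{proof}
This is \cite[Cor.~2.10]{CV1}, applied to the points $[g_n]$, which lie in one $\pp$-isogeny class and have conductors tending to infinity.
\end{proof}

\begin{prop}\label{prop:nonvanishing}
For all large $n$, there is $t\in\cT$ with $\sum_{i=1}^h\ev(t\delta_ig_nf')\neq0$.
\end{prop}

\begin{proof}
Consider first the indefinite case. After scaling, $f'$ is a morphism $X_U\to E$ over $F$. The geometric components of $X_U$ are conjugate over $F$. If $f'$ were constant on one of them it would be constant on each, and the normalization by the Hodge class would give $f'=0$ in $\pi$. So $f'$ is nonconstant on every component. The group $E(K^{\rm rc})_{\rm tors}$ is finite by Serre's open image theorem \cite{Ser}. Hence
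\[
\Bigl\{(x_1,\dots,x_h)\in X_U^h:\ \sum_if'(x_i)\in E(K^{\rm rc})_{\rm tors}\Bigr\}
\]
is a closed subset containing no geometric component.

If the sum in the statement vanishes at $t=1$ for infinitely many $n$, the corresponding points $(x(\delta_ig_n))_i$ lie in this subset, and Theorem~\ref{thm:AO} applies. We exclude its two alternatives, using that the stabilizer of $z_0$ in $B^\times$ is $K^\times$.

Suppose that $x(\delta_ig_n)$ is constant along a subsequence. Then so is the double coset $K^\times g_nU$, and hence so is the open subgroup $\cT\cap g_nUg_n^{-1}$ of $\cT$. This subgroup contains an element $\beta\neq1$ of $\cT_\pp$, contrary to Lemma~\ref{lem:bounded}.

Suppose next that there are $i\neq j$ and $g\in G$ such that $\delta_ig_n\in K^\times\delta_jg_nUgU$ along a subsequence. Then there are $\alpha_n\in K^\times/F^\times$ with
\[
\alpha_n\delta_i\delta_j^{-1}\in g_n(UgU)g_n^{-1}.
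\]
The components of these elements away from $\pp$ lie in a compact set, and their components at $\pp$ tend to $1$ by Lemma~\ref{lem:bounded}. Since $K^\times/F^\times$ is discrete in $\cT$, we may assume that $\alpha_n=\alpha$ is constant. Then $\alpha\delta_i\delta_j^{-1}\in\cT^\pp$, contrary to Lemma~\ref{lem:irrational}.

Now consider the definite case. Choose $U$ fixing $f'$, and lifts $\tilde\delta_i$ of the $\delta_i$. By Lemma~\ref{lem:irrational}, the conclusion of Theorem~\ref{thm:CV} holds for large $n$. Suppose that for such an $n$ the sum vanishes for all $t$. Moving the first coordinate in its fibre while fixing the others, we see that $f'$ is constant on the fibre of $\nr$ through $t\tilde\delta_1g_n$, for each $t$. Since $f'$ is orthogonal to all functions of the reduced norm, it vanishes on these fibres.

Let $\eta$ be the quadratic character of $K/F$. By class field theory, the union of the fibres just considered contains a coset of $\ker(\eta\circ\nr)$. Thus $(\eta\circ\nr)\cdot f'=\pm f'$, and $\pi\simeq\pi\otimes\eta$. This is impossible, because $E$ has no complex multiplication.
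\end{proof}

\subsection{Selmer groups of the layers}

\begin{thm}[Nekov\'a\v{r}]\label{thm:Nek}
Let $\chi$ be a character of $\Gal(K_n/K)$.
\begin{enumerate}
\item Suppose that $\epsilon=-1$, and that the trace to $K_n$ of a point $\ev(\varphi)$, with $\varphi\in\pi$, has nonzero $\chi$-component. Then the $\chi$-components of $E(K_n)\otimes\overline\Q_p$ and $H^1_f(K_n,V)\otimes\overline\Q_p$ have dimension one.
\item If $L(E/K,\chi,1)\neq0$, then both components are zero.
\end{enumerate}
\end{thm}

\begin{proof}
These are \cite[Thm.~3.2]{Ne1} and \cite[Thm.~A]{Ne2}. The first result has a hypothesis excluding certain CM abelian varieties. The second has a hypothesis on the image of the $p$-adic Galois representation, which for a non-CM elliptic curve holds at every $p$ by \cite{Ser}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $n$ be large, and put $n'=n+a+\kappa$. The function
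\[
y_n(t)=\sum_{i=1}^h\ev(t\delta_ig_nf)
\]
on $\cG$ is invariant under $\Delta$ and under $t(p^{n+a}\Z_p)$. It is therefore a function on $\Gamma/\Gamma_{n'}$. By \eqref{eq:difference} and Proposition~\ref{prop:nonvanishing}, it is not invariant under $\Gamma_{n'-1}$. So its Fourier coefficient at some character of order $p^{n'}$ is nonzero. Since $y_n$ takes values in a $\Q$-vector space, the same holds at every character $\chi$ of that order.

In the indefinite case, $y_n(1)\in E(K_{n'})\otimes\Q$ is a rational multiple of the trace of $\ev(g_nf)$, and the $y_n(t)$ are its conjugates. We conclude by part (1) of Theorem~\ref{thm:Nek}. In the definite case, the Fourier coefficients of $y_n$ are nonzero multiples of toric periods of $g_nf$. Waldspurger's theorem \cite{Wal} gives $L(E/K,\chi,1)\neq0$, and we conclude by part (2). As $n$ runs over all large integers, so does $n'$.
\end{proof}

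\section{Main results}

\subsection{The corank of the Kummer image}

\begin{proof}[Proof of Theorem~B]
We use the notation of \S\ref{sec:prelim}. Let $M\subset H$ be the image of $\cP\otimes\Q_p/\Z_p$, and write $m=m(\cP)$ and $e_n=e_n(\cP)$. Inside $H^1(k_n,V)$ we have
\begin{equation}\label{eq:inclusion}
(\cP_n\otimes\Q_p)^\new\subset M\langle n\rangle.
\end{equation}
The left side has dimension $e_n$ over $L_n$. By Lemma~\ref{lem:families}, the right side has dimension $m$ for large $n$. This proves the first assertion.

Assume (i) and (ii), and suppose that $e_n=m$ for all large $n$. Choose $n_0$ such that for all $n>n_0$ the inclusion \eqref{eq:inclusion} is an equality, Lemma~\ref{lem:families} holds for $M$, and every prime of $k_n$ above $v$ is totally ramified in $k_\infty$.

Let $z=(z_n)_n\in U(M)$, and put
\[
z'_n=c\,\omega_{n_0}z_n\in H^1(k_n,V),
\]
with $c$ as in Lemma~\ref{lem:descent}. We claim that $z'_n$ lies in the image of $A(k_n)\otimes\Z_p$. Decompose it according to
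\[
V_p(M^{\Gamma_n})=\bigoplus_{j=0}^nM\langle j\rangle.
\]
The components with $j\leqslant n_0$ vanish, because $\Phi_j$ divides $\omega_{n_0}$. Those with $j>n_0$ lie in $\cP_j\otimes\Q_p$, because \eqref{eq:inclusion} is an equality. Hence $z'_n\in A(k_n)\otimes\Q_p$. By Lemma~\ref{lem:descent}, the class $z'_n$ also comes from $H^1(k_n,T)$. The cokernel of $A(k_n)\otimes\Z_p\to H^1(k_n,T)$ embeds in the Tate module of the Weil--Ch\^atelet group, so it is torsion-free. The claim follows.

The preimages of the $z'_n$ in $A(k_n)\otimes\Z_p$ form an inverse system of nonempty finite sets under the norm maps. We may therefore lift $(z'_n)_n$ to a norm-compatible family $P_n\in A(k_n)\otimes\Z_p$. Fix $n>n_0$ and a prime $w\mid v$ of $k_n$. Since $w$ is totally ramified in $k_\infty$, the image of $P_n$ in $\widehat A(k_{n,w})$ is a norm from every layer of $k_{\infty,w}/k_{n,w}$. It is zero by Corollary~\ref{cor:norms}. Thus the $\Gamma$-equivariant map
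\[
{\rm loc}_v:H^1(k_n,V)\longrightarrow\bigoplus_{w\mid v}H^1(k_{n,w},V)
\]
kills $z'_n$. As $c\,\omega_{n_0}$ is invertible in $L_n$, it kills the new component of $z_n$.

Since $z$ was arbitrary, Lemma~\ref{lem:families} shows that ${\rm loc}_v$ vanishes on
\[
M\langle n\rangle=(\cP_n\otimes\Q_p)^\new=\cP_n[\Phi_n]\otimes\Q_p.
\]
But $m>0$, so $\cP_n[\Phi_n]$ contains a point of infinite order. This contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{The corank of the Selmer group}

From now on we put $\cS=\Sel_{p^\infty}(E/K_\infty)$.

\begin{prop}\label{prop:Sel}
The $\Lambda$-corank of $\cS$ is $2$ if $E$ is potentially supersingular at $\pp$, and is $r$ otherwise.
\end{prop}

\begin{proof}
Let $R_n\subset H^1(K_n,V)$ be the space of classes satisfying the Kummer condition at every prime $w\nmid\pp$. At such a prime $K_\infty/K_n$ is unramified, so the kernel of $H^1(K_{n,w},E)\to H^1(K_{\infty,w},E)$ is finite \cite[Ch.~I, Prop.~3.8]{Mil}. A homomorphism from $\Q_p/\Z_p$ to a finite group is zero, and therefore
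\begin{equation}\label{eq:sandwich}
H^1_f(K_n,V)\subset V_p(\cS^{\Gamma_n})\subset R_n.
\end{equation}
Put
\[
Y_n=\bigoplus_{w\mid\pp}H^1(K_{n,w},V),\qquad Y_{n,f}=\bigoplus_{w\mid\pp}H^1_f(K_{n,w},V).
\]
The number of primes $w$ here is bounded in $n$, and the degrees $[K_{n,w}:\Q_p]$ add up to $2p^n$. The local $H^0$ and $H^2$ of $V$ vanish. Hence $\dim_{\Q_p}Y_n=4p^n$ by the local Euler characteristic formula, while $\dim_{\Q_p}Y_{n,f}=2p^n$.

Suppose that $E$ is potentially supersingular at $\pp$. By Corollary~\ref{cor:norms}, the definition of $\cS$ imposes no condition above $\pp$, so $V_p(\cS^{\Gamma_n})=R_n$. By Poitou--Tate duality and the self-duality of the Kummer conditions, the image $I_n$ of $R_n$ in $Y_n$ is its own orthogonal complement. Thus $\dim_{\Q_p}I_n=2p^n$ for every $n$. Since $I_n^{\Gamma_{n-1}}=I_{n-1}$, we get $\dim_{L_n}I_n^\new=2$.

The kernel of $R_n^\new\to I_n^\new$ is an $L_n$-subspace of $H^1_f(K_n,V)^\new$. By Theorem~\ref{thm:generic}, for large $n$ the latter is either zero or an $L_n$-line spanned by a point of infinite order. The kernel is therefore zero by \eqref{eq:nonzero}. So $\dim_{L_n}\cS\langle n\rangle=2$ for large $n$, and Lemma~\ref{lem:families} gives the result.

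Suppose now that $E$ is not potentially supersingular at $\pp$, so that $V^+$ is a line at each $w\mid\pp$. Consider the classes in $\bigoplus_{w\mid\pp}H^1(K_{n,w},W)$ which satisfy the Kummer condition over $K_\infty$. Applying $V_p$ to this group, we obtain a $\Gamma$-stable subspace $Y_{n,\infty}\subset Y_n$. It contains $Y_{n,f}$ and the image of $V_p(\cS^{\Gamma_n})$.

The kernel of
\[
H^1(K_{n,w},W/W^+)\longrightarrow H^1(K_{\infty,w},W/W^+)
\]
is a subquotient of $W/W^+$, so it has corank at most one. By Theorem~\ref{thm:CG}, the image of $Y_{n,\infty}$ in $\bigoplus_wH^1(K_{n,w},V/V^+)$ thus has bounded dimension. Moreover, $H^1(K_{n,w},V^+)$ has dimension at most $[K_{n,w}:\Q_p]+2$. It follows that
\[
\dim_{\Q_p}Y_{n,\infty}\leqslant2p^n+O(1),
\]
so that $Y_{n,\infty}/Y_{n,f}$ has bounded dimension. As $[L_n:\Q_p]\to\infty$, its new part vanishes for large $n$. Together with \eqref{eq:sandwich}, this gives $\cS\langle n\rangle=H^1_f(K_n,V)^\new$. We conclude by Theorem~\ref{thm:generic} and Lemma~\ref{lem:families}.
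\end{proof}

\subsection{The corank of $\Sha$}

Put $M=E(K_\infty)\otimes\Q_p/\Z_p$.

\begin{proof}[Proof of Theorem~A in the indefinite case]
Let $\cP\subset E(K_\infty)$ be the subgroup generated by the traces to the layers $K_n$ of the points $\varphi(x(g))$, where $g\in G$ and $\varphi:X_U\to E$ is a morphism representing an element of $\pi$. It is stable under $\Gamma$, and $e_n(\cP)=1$ for all large $n$ by Theorem~\ref{thm:generic}. Theorem~B gives $m(\cP)\geqslant1$. If $E$ is potentially supersingular at $\pp$, its hypotheses (i) and (ii) hold, and it gives $m(\cP)\geqslant2$. In either case, Proposition~\ref{prop:Sel} shows that both inequalities in
\[
m(\cP)\leqslant\corank_\Lambda M\leqslant\corank_\Lambda\cS
\]
are equalities. By \eqref{eq:descent}, the module $\Sha(E/K_\infty)[p^\infty]$ has corank zero.
\end{proof}

\begin{proof}[Proof of Theorem~A in the definite case]
By Theorem~\ref{thm:generic}, the group $E(K_\infty)$ has finite rank. Thus $M$ is a divisible group of finite $\Z_p$-corank, and it is $\Lambda$-cotorsion. By \eqref{eq:descent}, the corank of $\Sha(E/K_\infty)[p^\infty]$ equals that of $\cS$, which is given by Proposition~\ref{prop:Sel}.
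\end{proof}

\subsection{Structure and capitulation}

\begin{proof}[Proof of Theorem~C]
By Theorem~A, the kernel $\Sha(E/K_\infty)[p^\infty]^\vee$ of the surjection $X\to M^\vee$ is $\Lambda$-torsion. We obtain the required sequence with $Z=(M^\vee)_{\rm tors}$.

Let $M_n\subset M$ be the image of $E(K_n)\otimes\Q_p/\Z_p$. Then $M^\vee=\varprojlim_nM_n^\vee$, and each $M_n^\vee$ is free over $\Z_p$ and killed by $\omega_n$. Choose a nonzero $\lambda\in\Lambda$ killing $Z$, and $n_0$ such that $\Phi_j\nmid\lambda$ for $j>n_0$. The image of $Z$ in $M_n^\vee[1/p]$ has no $\Phi_j$-component for $j>n_0$, so it is killed by $\omega_{n_0}$. Hence $\omega_{n_0}Z=0$. Since $Z$ is finitely generated over $\Lambda$ and has no $p$-torsion, it is free of finite rank over $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~D]
The group $H^1(K_\infty/K_n,E(K_\infty))$ is $p$-primary. By the Kummer sequence, it is the quotient by $E(K_n)\otimes\Q_p/\Z_p$ of the preimage of $M^{\Gamma_n}$ in $H^1(K_n,W)$. By Lemma~\ref{lem:descent}, its corank is
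\[
\corank_{\Z_p}M^{\Gamma_n}-\rank E(K_n).
\]
If $M$ has $\Lambda$-corank $m$, the structure theory of $\Lambda$-modules shows that $\corank_{\Z_p}M^{\Gamma_n}-mp^n$ is nonnegative and bounded. By Theorem~\ref{thm:generic}, we have $\rank E(K_n)=rp^n+O(1)$. Finally, by Theorem~A, we have $(m,r)=(2,1)$ in the indefinite potentially supersingular case, and $m=r$ in the other three cases.
\end{proof}

\end{document}
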